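\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bt}{\boxtimes}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\title{On Nahm's characterization of quasi-rational modules}
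\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle Nahm's conjecture that the quasi-rational, or $C_1$-cofinite, modules over a $W$-algebra are those of finite quantum dimension, for self-contragredient algebras and in both of the usual senses of quantum dimension. Our main result is that the conjecture is true for the dimension defined by the growth of fusion powers, with no hypothesis of unitarity or semisimplicity. Thus $C_1$-cofiniteness, the standard sufficient condition for the existence of vertex tensor categories, is also necessary for those of moderate growth. As an application, we prove that a simple self-contragredient vertex operator algebra is strongly finitely generated as soon as one of its finite orbifolds is. For the dimension defined by the asymptotics of characters, we show that the conjecture is false.
\end{abstract}

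\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a vertex operator algebra, and recall that a $V$-module $W$ is \emph{quasi-rational}, or \emph{$C_1$-cofinite}, if the span $C_1(W)$ of the vectors $a_{(-1)}w$, for $w\in W$ and $a\in V$ of positive weight, has finite codimension. This is the analogue of finite generation for a graded module over a graded commutative algebra. Nahm introduced the notion in \cite{Nahm}, proved that it is stable under fusion, and conjectured that the quasi-rational modules over a $W$-algebra are exactly those of finite quantum dimension.

In this paper a \emph{$W$-algebra} is a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type. There are two customary definitions of quantum dimension, which agree in the familiar rational examples. One is the limit at $q=1$ of the ratio of characters $\ch W/\ch V$. The other is the Frobenius--Perron dimension, which measures the growth of fusion powers.

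The second definition applies to modules that can be fused, that is, to the objects of a rigid braided tensor category of $V$-modules whose structure is given by intertwining operators. We call such a category a \emph{fusion theory}; see Definition \ref{def:fusion}. Writing $\bt$ for the fusion product and $\ell$ for length, the quantum dimension of an object $A$ is
\[
d(A)=\lim_{k\to\infty}\ell\big((A\bt A^*)^{\bt k}\big)^{1/2k}~.
\]
Our main theorem is that Nahm's conjecture holds in this sense:

\begin{theo}\label{intro:main}
Let $V$ be a $W$-algebra and let $A$ be an object of a fusion theory for $V$. Then $d(A)$ is finite if and only if $A$ and $A^*$ are quasi-rational.
\end{theo}

The new implication is that finite dimension forces quasi-rationality. It produces null vectors in a module from a hypothesis on its fusion rules alone. For the tensor categories of Huang--Lepowsky--Zhang, a theorem of McRae allows us to drop the assumption of rigidity:

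\begin{theo}\label{intro:hlz}
Let $V$ be a $W$-algebra and let $\CC$ be a vertex tensor category of grading-restricted generalized $V$-modules of finite length, closed under subquotients and contragredients. Then every object of $\CC$ is $C_1$-cofinite if and only if $\ell(A^{\bt k})$ grows at most exponentially in $k$ for every object $A$.
\end{theo}

Orbifolds are a source of fusion theories that exist for reasons unrelated to cofiniteness. Applied to them, Theorem \ref{intro:main} gives a statement in which no category appears:

\begin{theo}\label{intro:orb}
Let $\mathcal A$ be a simple, self-contragredient vertex operator algebra of CFT type, and let $\Gamma$ be a compact Lie group of automorphisms such that $\mathcal A^\Gamma$ is strongly finitely generated. Then every isotypic component of $\mathcal A$ is a $C_1$-cofinite $\mathcal A^\Gamma$-module. If $\Gamma$ is finite, then $\mathcal A$ is strongly finitely generated.
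\end{theo}

Lastly, the two definitions of quantum dimension are not interchangeable here:

\begin{theo}\label{intro:counter}
Let $V$ be the subregular $W$-algebra of $\mathfrak{sl}_4$ at generic level. There is a simple ordinary $V$-module $X$ which is not quasi-rational, but for which $\ch X/\ch V$ tends to $2$ as $q\to 1^-$.
\end{theo}

We stress that Theorem \ref{intro:main} does not construct fusion theories. It says nothing about a module that belongs to none, for which $d$ is undefined.

\subsection{Relation to previous work}

Most work on quasi-rationality has concerned its consequences. Nahm's stability result was developed by Miyamoto \cite{Miy}. Huang showed that $C_1$-cofiniteness yields differential equations for correlation functions \cite{Hu05}, and recently that the $C_1$-cofinite modules over any vertex operator algebra form a braided monoidal category \cite{Hu25}, in the sense of a generalization of \cite{HLZ}.

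Building on the work of Etingof and Penneys \cite{EP}, McRae \cite{McR} deduced from the exponential bounds supplied by cofiniteness that this category is rigid, provided that $V$ is simple and self-contragredient and that the category is closed under contragredients. The easy half of Theorem \ref{intro:main} is essentially contained in these works. We include a proof, which also uses an argument on permutations familiar from \cite{CEO}.

In the opposite direction, Li \cite{Li99} and Gaberdiel--Neitzke \cite{GN} proved that simple modules are quasi-rational when $V$ is regular or $C_2$-cofinite. These are hypotheses on the whole algebra, and they exclude for instance the universal affine and $W$-algebras. We know of no earlier result in the literature that deduces quasi-rationality from finiteness of the quantum dimension for a general $W$-algebra. Theorem \ref{intro:orb} is a converse to the Hilbert problem for vertex algebras studied by Linshaw \cite{Lin}, which asks when strong finite generation descends to the invariants.

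Our proof borrows three ideas from elsewhere. Determinants of conformal blocks were used to find differential equations by Anderson and Moore \cite{AM}. Imposing one vanishing condition on each of many variables, in order to gain an exponentially small factor, is standard in Diophantine approximation; see \cite{FW}. The estimate that shows these conditions to be independent is a version of Landau's trace argument \cite{Lan}.

\subsection{Outline}

Section \ref{sec:prelim} fixes conventions, defines fusion theories, and proves the easy half of Theorem \ref{intro:main}.

In Section \ref{sec:special} we show that the failure of quasi-rationality for a simple module $X$ produces, after passing to the tensor square of $V$, vectors $\xi\in X'$ of large level $n$ whose operator product with $X$ vanishes in the vacuum channel to an order proportional to $n$.

The rest of the proof shows that such vectors cannot exist, by applying $k$ fields from $X$ to $\xi$. Each field imposes one vanishing condition. In Section \ref{sec:contract} we show that, when $d(X)$ is finite, the proportion of channels that escape almost all of these conditions is exponentially small in $k$.

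In Section \ref{sec:corr} we encode the correlation functions as vectors of Laurent polynomials, with degree $O(n)$ for a constant that is independent of $k$.

In Section \ref{sec:count} we count these polynomials in two ways and so prove Theorem \ref{intro:main}, which appears there as Theorem \ref{thm:main}. Theorems \ref{intro:hlz}, \ref{intro:orb} and \ref{intro:counter} are proved in Section \ref{sec:examples}.

\section{Vertex algebraic preliminaries}\label{sec:prelim}

We work over $\C$. Until Section \ref{sec:examples}, $V=\bigoplus_{n\ge0}V_n$ is a $W$-algebra with vacuum $\vac$. We fix a finite set of homogeneous strong generators of positive weight, and an integer $\Delta\ge2$ bounding their weights.

\subsection{Modules}

By a \emph{module} we mean a grading-restricted generalized module of finite length. The contragredient of $W$ is $W'$, and we put $\kappa(W)=\dim W/C_1(W)$. The space $C_1(W)$ contains $a_{(-j)}W$ for all $j\ge1$ and all $a$ of positive weight, and it is stable under $L_{-1}$. The functor $W\mapsto W/C_1(W)$ is right exact, so an extension of quasi-rational modules is quasi-rational.

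Let $W_{\le t}$ be the sum of the generalized $L_0$-eigenspaces whose eigenvalue has real part at most $t$ above the smallest that occurs in $W$. The \emph{level} of a vector is the least $t\ge 0$ for which it lies in $W_{\le t}$. A simple module has the form $W=\bigoplus_{n\ge0}W_n$, where $L_0$ acts on $W_n$ by $h+n$ for some $h\in\C$ and $W_0\ne0$.

For homogeneous $a\in V$ we write $a_m=a_{(m+\wt a-1)}$ for the mode that lowers weights by $m$.

\begin{lemma}\label{lem:lower}
Let $W$ be simple and let $0\ne\xi\in W_n$ with $n>0$. Then $a_m\xi\neq0$ for some strong generator $a$ and some $m\ge1$.
\end{lemma}

\begin{proof}
Suppose not. We claim that $v_m\xi=0$ for all homogeneous $v$ and all $m\ge1$. By induction on the weight we may take $v=a_{(-i)}b$, where $a$ is a generator and $i\ge1$. Then $v_m$ is a combination of products $a_jb_{m-j}$ and $b_{m-j}a_j$, and in each product one of the two modes kills $\xi$. Their commutator is a combination of modes $c_m$ with $\wt c<\wt v$, so it kills $\xi$ too. This proves the claim. But $W$ is spanned by the vectors $v_m\xi$ with $m\in\Z$, so the claim gives $W_0=0$, which is absurd.
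\end{proof}

\subsection{Fusion theories}

Tensor categories are understood as in \cite{EGNO}. In particular, they are locally finite and rigid, with simple unit. We suppress associators and unit constraints, and write $c$ for the braiding. In a braided tensor category, left and right duals are isomorphic and the Grothendieck ring is commutative. Put
\[
U_k=\{z\in(\C^\times)^k \mid z_i\ne z_j\text{ for }i\ne j\}~.
\]

\begin{defn}\label{def:fusion}
A \emph{fusion theory} for $V$ consists of the following data:
\begin{itemize}
\item a braided tensor category $(\CC,\bt)$;
\item an exact linear functor from $\CC$ to $V$-modules, omitted from the notation, which sends the unit to $V$ and simple objects to simple modules;
\item logarithmic intertwining operators $\YY=\YY_{A,B}$ of type $\binom{A\bt B}{A\ \ B}$, natural in $A$ and $B$, whose coefficients span $A\bt B$.
\end{itemize}
For $u_i\in A_i$, $\xi\in B$ and $\eta\in(A_1\bt A_2\bt B)'$, we require the following, using real logarithms at positive arguments.
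\begin{enumerate}[(i)]
\item Replacing $\log z$ by $\log z+2\pi\mathrm i$ in $\YY_{A,B}(\cdot,z)$ gives $c_{B,A}c_{A,B}\circ\YY_{A,B}(\cdot,z)$.
\item The product $\langle\eta,\YY(u_1,z_1)\YY(u_2,z_2)\xi\rangle$ converges absolutely for $|z_1|>|z_2|>0$ and continues to a multivalued holomorphic function on $U_2$. Its continuation from $z_1>z_2>0$ to $z_2>z_1>0$, with $z_1$ passing above $z_2$, is $\langle\eta,(c_{A_2,A_1}\bt1)\YY(u_2,z_2)\YY(u_1,z_1)\xi\rangle$.
\item The iterate $\langle\eta,\YY(\YY(u_1,z_1-z_2)u_2,z_2)\xi\rangle$ converges absolutely for $|z_2|>|z_1-z_2|>0$, and equals the product for $z_1>z_2>z_1-z_2>0$.
\end{enumerate}
\end{defn}

The functor is exact and kills no simple object, so it is faithful.

\begin{eg}\label{eg:hlz}
A rigid vertex tensor category of modules in the sense of \cite{HLZ}, closed under subquotients, is a fusion theory. Conditions (i)--(iii) express the way in which its braiding and associator are constructed.
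\end{eg}

The algebra $V\otimes V$ is again a $W$-algebra, with the same bound $\Delta$.

\begin{lemma}\label{lem:square}
The Deligne square of a fusion theory for $V$ is a fusion theory for $V\otimes V$, in which the external product of $A$ and $B$ has underlying module $A\otimes B$.
\end{lemma}

\begin{proof}
The Deligne square is a braided tensor category, whose simple objects are the external products of simple objects. The biexact functor $(A,B)\mapsto A\otimes B$ induces an exact functor on it \cite[\S\S1.11, 4.6]{EGNO}, and this functor preserves simplicity \cite[\S4.7]{FHL}.

On external products we use the operators $\YY\otimes\YY$, which satisfy the axioms. Every object is the cokernel of a morphism between finite sums of external products. By naturality and exactness the operators descend to these cokernels, and the axioms pass to quotients.
\end{proof}

\subsection{Quantum dimension}

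Fix a fusion theory $\CC$. The product $\bt$ is exact, and a product of nonzero objects is nonzero. Hence
\begin{equation}\label{eq:super}
\ell(A\bt B)\ge\ell(A)\,\ell(B)~.
\end{equation}
By Fekete's lemma, $\ell(A^{\bt k})^{1/k}$ tends to its supremum, so the limit $d(A)\le\infty$ exists. We have $d(A^*)=d(A)$, and $d(X)\le d(A)$ for every subquotient $X$ of $A$. In a finite tensor category, $d$ is the Frobenius--Perron dimension.

\begin{lemma}[\cite{Nahm,Miy}]\label{lem:nahm}
We have $\kappa(A\bt B)\le\kappa(A)\kappa(B)$ and $\dim\Hom_V(A,V)\le\kappa(A)$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are quasi-rational. Let $\eta\in(A\bt B)'$ annihilate $C_1(A\bt B)$, and write $(u,w)=\langle\eta,\YY(u,z)w\rangle$. For $a$ of positive weight, the Jacobi identity gives
\[
(a_{(-1)}u,w)=\sum_{j\ge0}z^{-1-j}(u,a_{(j)}w)~,\qquad (u,a_{(-1)}w)=\sum_{j\ge0}(-z)^{-1-j}(a_{(j)}u,w)~.
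\]
Both formulas lower the total weight. Thus every $(u,w)$ is a $\C[z^{\pm1}]$-combination, with coefficients independent of $\eta$, of the $\kappa(A)\kappa(B)$ functions attached to homogeneous bases of complements to $C_1(A)$ and $C_1(B)$. Since $\partial_z(u,w)=(L_{-1}u,w)$, these functions solve a fixed first order linear system. They determine $\eta$, which proves the first inequality.

For the second, send $f\colon A\to V$ to its vacuum component. This functional vanishes on $C_1(A)$, and it determines $f$ because $V$ is simple.
\end{proof}

\begin{prop}\label{prop:easy}
If $A$ and $A^*$ are quasi-rational, then $d(A)\le\kappa(A)\kappa(A^*)$.
\end{prop}

\begin{proof}
Let $B$ have a composition series $0=B_0\subset\dots\subset B_m$. For a permutation $w$, let $T_w\in\End(B^{\bt m})$ be a braid that moves the factor in position $w(j)$ to position $j$. Restrict $T_{w'}$ to $B_1\bt\cdots\bt B_m$, and project to $B/B_{w(1)-1}\bt\cdots\bt B/B_{w(m)-1}$. The result is nonzero if $w'=w$. Otherwise it is zero, because $w'(j)<w(j)$ for some $j$.

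So the $T_w$ are linearly independent. By rigidity and Lemma \ref{lem:nahm}, we get $m!\le(\kappa(B)\kappa(B^*))^m$, and therefore $\ell(B)\le3\kappa(B)\kappa(B^*)$. Now take $B=(A\bt A^*)^{\bt k}$ and use Lemma \ref{lem:nahm} again.
\end{proof}

\section{Special vectors}\label{sec:special}

From now on, $X$ is a simple object of $\CC$, and $M$ is its dual, with duality pairing $\varepsilon\colon X\bt M\to V$. The operator $\EE=\varepsilon\circ\YY_{X,M}$ is a nonzero intertwining operator of type $\binom{V}{X\ M}$.

Since $V\cong V'$, adjunction and skew-symmetry identify the intertwining operators of this type with $\Hom_V(X,M')$ \cite[\S\S5.4--5.5]{FHL}. We may therefore identify $M$ with $X'$ in such a way that
\begin{equation}\label{eq:E}
\langle v,\EE(u,z)\xi\rangle=\big\langle\xi,\ e^{L_{-1}/z}\,Y_X(v,-1/z)\,e^{zL_1}(e^{\pi\mathrm i}z^{-2})^{L_0}u\big\rangle~.
\end{equation}
Let $h$ be the common lowest weight of $X$ and $M$, so that $z^{2h}\EE(u,z)\xi\in V(\!(z)\!)$.

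\begin{defn}
A nonzero homogeneous vector $\xi\in M$ is \emph{special} if it annihilates $C_1(X)+L_{-1}X$.
\end{defn}

\begin{lemma}\label{lem:vanish}
Let $\xi\in M_n$ be special and let $u\in X_{\le r}$. Then the order of $z^{2h}\EE(u,z)\xi$ at $z=0$ is at least $\frac{n}{\Delta-1}-3r$.
\end{lemma}

\begin{proof}
Let $v\in V_m$ be a normally ordered monomial in the generators and their derivatives. The weights of the generators that occur in $v$ add up to at most $m$.

Expand $Y_X(v,t)$ into creation and annihilation parts. Every term that contains a creation part begins with one, and so takes values in $C_1(X)$. The remaining term involves only modes $a_{(j)}$ with $j\ge0$, and such a mode raises the level by at most $\wt a-1\le(1-1/\Delta)\wt a$. Hence $\langle\xi,Y_X(v,t)X_{\le r}\rangle=0$ unless $n\le r+(1-1/\Delta)m$.

The factor $e^{L_{-1}/z}$ in \eqref{eq:E} may be omitted, because $\xi$ annihilates $L_{-1}X$. So $\langle v,\EE(u,z)\xi\rangle=0$ unless $m\ge n-r+\frac{n-r}{\Delta-1}$. Finally, for $u\in X_j$ the function $z^{2h}\langle v,\EE(u,z)\xi\rangle$ is a multiple of $z^{m-n-j}$, which gives the bound.
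\end{proof}

A module that is not quasi-rational may have no special vectors of positive level, as the Virasoro Verma modules show. This is repaired by passing to the square.

\begin{lemma}\label{lem:exist}
If $X$ is not quasi-rational, then the contragredient of the $V\otimes V$-module $X\otimes X$ has special vectors of arbitrarily large level.
\end{lemma}

\begin{proof}
Let $\overline X=X/C_1(X)$, a graded $\C[L_{-1}]$-module. The formula $(a\otimes b)_{(-1)}=\sum_ja_{(j)}\otimes b_{(-2-j)}$ shows that $C_1(X\otimes X)$ maps to zero in $\overline X\otimes\overline X$. It therefore suffices to prove that $L=L_{-1}\otimes1+1\otimes L_{-1}$ has infinite dimensional cokernel on $\overline X\otimes\overline X$.

This is clear if $\overline X/L_{-1}\overline X$ is infinite dimensional. Otherwise, $\overline X$ is finitely generated over $\C[L_{-1}]$ and infinite dimensional, so it is nonzero in all large degrees. The graded pieces of $\overline X\otimes\overline X$ then have unbounded dimension. Hence $\overline X\otimes\overline X$ is not finitely generated over $\C[L]$, and we conclude by the graded Nakayama lemma.
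\end{proof}

\section{Contractions}\label{sec:contract}

This section is purely categorical. Let $N=X^{\bt k}\bt M$, and let $\beta_j\in\End(N)$ be the braiding of the $j$th and $(j+1)$st copies of $X$. For $1\le i\le k$, define the \emph{contraction}
\[
\varepsilon_i=(1\bt\varepsilon)\circ\beta_{k-1}\cdots\beta_i\colon\ N\to X^{\bt(k-1)}~.
\]
For $S\subset\{1,\dots,k\}$, put $K_S=\bigcap_{i\in S}\ker\varepsilon_i$.

We order the Grothendieck ring by multiplicities of simple objects. Put $E=[X][M]$ and $E_0=E-1$, and note that $E_0\ge0$.

\begin{lemma}\label{lem:K}
We have $[M]^{|S|}\,[K_S]\le E_0^{|S|}\,[X]^{k-|S|}\,[M]$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $K\subset X^{\bt(k-1)}\bt M$ be the corresponding subobject for $S\setminus\{1\}$. If $1\notin S$, then $K_S=X\bt K$ and we are done.

If $1\in S$, then $[K_S]=[X][K]-[J]$, where $J=\varepsilon_1(X\bt K)$. We claim that $K\subset J\bt M$. Let $B=X^{\bt(k-1)}/J$, and let $f\colon K\to B\bt M$ be the induced morphism. By the definition of $J$, naturality and the hexagon identity,
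\[
0=(1_B\bt\varepsilon)(c_{X,B}\bt1_M)(1_X\bt f)=(1_B\bt\varepsilon c_{X,M}^{-1})(f\bt1_X)\,c_{X,K}~.
\]
Since $\varepsilon c_{X,M}^{-1}\colon M\bt X\to V$ is again a duality pairing, this forces $f=0$, as claimed.

It follows that $[K]\le[J][M]$. Therefore $[M][K_S]\le E_0[K]$, which completes the induction.
\end{proof}

For an object $I$, we define
\[
H=\Hom(N,I)~,\qquad R=\dim H~,\qquad H_i=\Hom(X^{\bt(k-1)},I)\circ\varepsilon_i\subset H~.
\]
The next proposition is the only place where we use the finiteness of $d(X)$.

\begin{prop}\label{prop:channels}
Suppose that $d(X)<\infty$. Then there is $\lambda\in(0,1)$ with the following property. For every integer $s\ge1$, there are $k>s$ and an object $I$ such that $R>0$ and
\[
\codim\sum_{i\in S}H_i\le\lambda^kR\qquad\text{whenever }|S|\ge k-s~.
\]
\end{prop}

\begin{proof}
Let $g=\lim_j\ell(E_0^j)^{1/j}$, which is finite because $E_0\le E$. By \eqref{eq:super} we have $\ell(E_0^j)\le g^j$ for all $j\geq1$. The binomial formula shows that $\ell(E^k)^{1/k}\to1+g$. Choose $\lambda$ with $g/(1+g)<\lambda<1$.

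Fix $s$. We claim that for some $k>s$ there is a composition factor $Z$ of $N$ such that $[K_S:Z]\le\lambda^k[N:Z]$ for all $S$ of size $k-s$. If not, then for all $k>s$ we have
\[
\lambda^k[N]\le\sum_{|S|=k-s}[K_S]~.
\]
Multiplying by $[M]^k[X]$ and using Lemma \ref{lem:K}, we get $\lambda^kE^{k+1}\le k^sE_0^{k-s}E^{s+1}$. Taking lengths,
\[
\lambda^k\,\ell(E^{k+1})\le k^sg^{k-s}(1+g)^{s+1}~.
\]
Taking $k$th roots and passing to the limit gives $\lambda(1+g)\le g$, which is false. This proves the claim.

The subquotients of finite direct sums of copies of $N$ form a finite abelian category; this follows from Takeuchi's theorem \cite[Theorem 1.9.15]{EGNO}. It contains $X^{\bt(k-1)}$, which is a quotient of $N$. Let $I$ be the injective hull of $Z$ in this category, so that $\dim\Hom(B,I)=[B:Z]$ for each of its objects $B$. Applying the exact functor $\Hom(-,I)$ to
\[
0\to K_S\to N\to\bigoplus_{i\in S}X^{\bt(k-1)}
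\]
shows that $\sum_{i\in S}H_i$ has codimension $[K_S:Z]$ in $H$. Since $R=[N:Z]$, and since enlarging $S$ can only lower the codimension, the proposition follows.
\end{proof}

\section{Correlation functions}\label{sec:corr}

In this section we fix $k\ge2$ and an object $I$ with $R>0$. Unspecified constants may depend on $k$ and $I$. We cannot appeal to the usual differential equations, since these are derived from the cofiniteness that we want to prove. We use determinants instead.

A \emph{correlator} $G$ is a choice of \emph{inputs} $u_1,\dots,u_k\in X$, a \emph{source} $\xi\in M$ and an \emph{output} $\eta\in I'$. For each permutation $\sigma$ and each $\varphi\in H$, it defines the formal series
\[
G_\sigma(\varphi)=\big\langle\eta,\ \varphi\,\YY(u_{\sigma(1)},z_{\sigma(1)})\cdots\YY(u_{\sigma(k)},z_{\sigma(k)})\,\xi\big\rangle~.
\]
Put $t_j=z_{\sigma(j+1)}/z_{\sigma(j)}$. The series above lies in the ring $\RR_\sigma$ generated over $\C[\![t_1,\dots,t_{k-1}]\!]$ by the complex powers and the logarithms of the $z_i$. This ring embeds in a field of generalized power series. It is a domain, and the constants of its fraction field are $\C$.

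We regard $G_\sigma$ as a vector in $H^*\otimes\RR_\sigma$, and fix a basis of $H$. The derivative $\partial_iG$ is the correlator obtained by replacing $u_i$ with $L_{-1}u_i$.

For $e\in\mathbb R^k$, we write
\[
e_+=\sum_i\max(e_i,0)~,\qquad e_-=\sum_i\max(-e_i,0)~.
\]
We also put $\delta=\prod_{i<j}(z_i-z_j)$.

\subsection{Determinants}

The automorphisms $\beta_j$ act on $H$ by precomposition. They are conjugate to one another, so they have a common determinant $e^{\pi\mathrm i\gamma}$. Let $e^{2\pi\mathrm i\gamma_0}$ be the determinant on $H$ of the double braiding of the last copy of $X$ with $M$.

Let $h_2$ be the least real part of a weight of $X\bt X$. Since $\gamma$ is determined only modulo $2$, we may assume that $-\operatorname{Re}\gamma>R\,(2\operatorname{Re}h-h_2)$. Define
\[
\theta_\sigma=\prod_iz_i^{-\gamma_0}\prod_{i<j}(z_{\sigma(i)}-z_{\sigma(j)})^{-\gamma}\ \in\RR_\sigma~.
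\]

\begin{lemma}\label{lem:det}
Let $G^1,\dots,G^R$ be correlators. There is a regular function $[G^1,\dots,G^R]$ on $U_k$ whose expansion in $\RR_\sigma$ is $\theta_\sigma\det(G^1_\sigma,\dots,G^R_\sigma)$ for every $\sigma$.

Suppose that the levels of all the inputs add up to at most the integer $p$, those of the sources to at most $n$, and those of the outputs to at most $t$. Then $\delta^p[G^1,\dots,G^R]$ is a Laurent polynomial, and its exponents satisfy
\[
e_-\le n+C_p~,\qquad e_+\le n+t+C_p~,
\]
for a constant $C_p$ independent of $n$ and $t$.
\end{lemma}

\begin{proof}
Put $D_\sigma=\delta^p\theta_\sigma\det(G^1_\sigma,\dots,G^R_\sigma)$. By axiom (i), the formal monodromy in $z_{\sigma(j)}$ acts through the double braiding of the $j$th copy of $X$ with $X^{\bt(k-j)}\bt M$. It therefore multiplies the determinant by $e^{2\pi\mathrm i(\gamma_0+(k-j)\gamma)}$, and it multiplies $\theta_\sigma$ by the inverse. So $D_\sigma$ has integer exponents and contains no logarithms.

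We next show that $D_\sigma$ is independent of $\sigma$. Let $\sigma'$ be obtained from $\sigma$ by exchanging the adjacent variables $x=z_{\sigma(j)}$ and $y=z_{\sigma(j+1)}$. Fix a monomial in the other variables, and let $f(x,y)$ and $f'(x,y)$ be its coefficients in $D_\sigma$ and $D_{\sigma'}$.

In the series $G_\sigma(\varphi)$, the coefficient of a monomial in the other variables and their logarithms is a product of two operators, as in axiom (ii). Since the weights of the intermediate modules are bounded below, $f$ is a finite sum of products of $R$ such functions with coefficients of $\delta^p\theta_\sigma$. Hence $f$ converges for $|x|>|y|$ and continues along every path in $U_2$.

When $x$ passes above $y$, axiom (ii) turns the coefficients of $G_\sigma(\varphi)$ into those of $G_{\sigma'}(\varphi\beta_j)$, while $\theta_\sigma$ becomes $e^{-\pi\mathrm i\gamma}\theta_{\sigma'}$. Thus $f$ continues to $f'$. In the same way $f'$ continues to $f$ when $y$ passes above $x$, so $f$ has no monodromy around $x=y$. It has none in the region $|x|>|y|$ either, and so it is single-valued on $U_2$.

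By axiom (iii), each product of two operators is a series in $x-y$ near the diagonal, with bounded powers of the logarithm. The real parts of its exponents are at least $h_2-2\operatorname{Re}h$, minus the levels of the two inputs concerned. Our choices of $\gamma$ and $p$ therefore make $f$ locally bounded there. So $f$ is holomorphic on $(\C^\times)^2$, and its two Laurent expansions $f$ and $f'$ coincide.

It remains to bound the exponents of the common series $D=D_\sigma$. Given $B\subset\{1,\dots,k\}$, choose $\sigma$ so that the variables in $B$ come last. In any term of $G_\sigma(\varphi)$, the sum of the exponents of these variables is a weight of $X^{\bt|B|}\bt M$, minus the weights of the source and of the inputs in $B$. Hence every exponent of $D$ satisfies
\[
\sum_{i\in B}e_i\ge-n-C
\]
for every $B$, where $C$ depends on $p$ but not on $n$ or $t$. Likewise, $\sum_ie_i\le t+C$. These inequalities give the stated bounds, and they show that $D$ has finitely many terms.
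\end{proof}

\subsection{Frames}

It is essential that the coefficient of $n$ in the next lemma does not depend on $k$. We achieve this by fusing the $k$ inputs into one.

\begin{lemma}\label{lem:frame}
There are integers $r$ and $t_0$ with the following property. For every $n$ and every nonzero $\xi\in M_n$, there are correlators $G^1,\dots,G^R$ with source $\xi$, inputs of level at most $r$ and outputs of level at most $(\Delta+1)n+t_0$, such that $[G^1,\dots,G^R]\ne0$.
\end{lemma}

\begin{proof}
Let $B=X^{\bt k}$, and choose $r_0$ such that $B_{\le r_0}$ generates $B$. For $0\ne\varphi\in H$, the intertwining operator $\YY_\varphi=\varphi\circ\YY_{B,M}$ is nonzero. For $\xi\in M$, not necessarily homogeneous, let $\nu_\varphi(\xi)\le\infty$ be the least level of an $\eta\in I'$ such that $\langle\eta,\YY_\varphi(y,1)\xi\rangle\ne0$ for some $y\in B_{\le r_0}$.

For $a\in V$ of weight $w$ and for $m\in\Z$, put $f(x)=x^{m+w-1}(1-x)^w$ and
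\[
a[m]=\operatorname{Res}_xf(x)Y(a,x)=a_m-w\,a_{m+1}+\dots\pm a_{m+w}~.
\]
The commutator formula reads
\[
\big[a[m],\YY_\varphi(y,1)\big]=\sum_{j\ge w}\frac{f^{(j)}(1)}{j!}\,\YY_\varphi(a_{(j)}y,1)~,
\]
and the modes $a_{(j)}$ with $j\ge w$ preserve $B_{\le r_0}$. This has two consequences. The first is that
\begin{equation}\label{eq:nu}
\nu_\varphi(\xi)\le\nu_\varphi(a[m]\xi)+m+w\qquad\text{for }m\ge1~.
\end{equation}

The second is that the subspace $\{\xi\mid\nu_\varphi(\xi)=\infty\}$ is stable under all the operators $a[m]$. By descending induction on $m$ it is stable under all the $a_m$, so it is a submodule. It is proper, since $\YY_\varphi\ne0$ and $B_{\le r_0}$ generates $B$. Hence it is zero. The conditions $\nu_\varphi(\xi)>t$ define a decreasing family of Zariski closed subsets of $\mathbb P(H)\times\mathbb P(M_0)$, whose intersection is therefore empty. So there is $t_0$ such that $\nu_\varphi(\xi)\le t_0$ for all nonzero $\varphi\in H$ and all nonzero $\xi\in M_0$.

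We claim that $\nu_\varphi(\xi)\le(\Delta+1)n+t_0$ for every nonzero $\xi$ of level $n$. For $n>0$, apply Lemma \ref{lem:lower} to the component of $\xi$ in $M_n$. This gives a generator $a$ and an $m\ge1$ such that $a[m]\xi$ is nonzero of level $n-m$. Since $m+\Delta\le(\Delta+1)m$, the claim follows from \eqref{eq:nu} by induction.

Now choose $r_1$ so that $B_{\le r_0}$ lies in the span of the coefficients of the series $\YY(u_1,x_1)\cdots\YY(u_{k-1},x_{k-1})u_k$ with $u_i\in X_{\le r_1}$. Let $\mathcal G$ be the set of correlators with source $\xi$, inputs of level at most $r_1$, and output of level at most $(\Delta+1)n+t_0$.

Suppose that $G_{\mathrm{id}}(\varphi)=0$ for all $G\in\mathcal G$. Apply axiom (iii) to the two rightmost operators, coefficient by coefficient in the other variables, and repeat this $k-1$ times. We find that $\langle\eta,\YY_\varphi(y,z)\xi\rangle=0$ for all $y\in B_{\le r_0}$ and all the allowed $\eta$. By the claim, $\varphi=0$.

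We finish with the usual Wronskian argument. Over the fraction field of $\RR_{\mathrm{id}}$, consider the span of the derivatives of order at most $j$ of the vectors $G_{\mathrm{id}}$, for $G\in\mathcal G$. It increases strictly with $j$ until it is stable under all the $\partial_i$, which happens for some $j<R$. A stable subspace has a constant reduced echelon basis, so by the previous paragraph it has rank $R$. Thus $r=r_1+R$ has the required property.
\end{proof}

Apply the lemma to a nonzero vector of $M_0$, and call the resulting correlators $\Phi^1,\dots,\Phi^R$. Put $p=kRr$ and $Q=\delta^p[\Phi^1,\dots,\Phi^R]$, a nonzero Laurent polynomial.

For any correlator $G$, let $P(G)$ be the column vector whose $\alpha$th entry is $\delta^p[\Phi^1,\dots,G,\dots,\Phi^R]$, with $G$ in position $\alpha$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
Q\,G_\sigma=\sum_{\alpha=1}^RP(G)_\alpha\,\Phi^\alpha_\sigma\qquad\text{for every }\sigma~.
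\end{equation}
The entries of $P(G)$ are regular functions on $U_k$. They are Laurent polynomials if the inputs of $G$ have level at most $r$.

\subsection{Analytic continuation}

Let $\Omega_\sigma$ denote the region $z_{\sigma(1)}\gg\dots\gg z_{\sigma(k)}>0$.

\begin{lemma}\label{lem:analytic}
There is a local system $\HH$ on $U_k$, with fibre $H$ over each $\Omega_\sigma$, which has the following properties.
\begin{enumerate}[(a)]
\item Every correlator $G$ defines a holomorphic section of the dual flat bundle. Near $\Omega_\sigma$ it is given by the series $G_\sigma$, which converges there.
\item Transport along the half-twist in which $z_{\sigma(j)}$ passes above $z_{\sigma(j+1)}$ is $\varphi\mapsto\varphi\beta_j$.
\item Every correlator has moderate growth along the diagonals $z_i=z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the $\OO(U_k)$-module spanned by the vectors $G_\sigma$. By \eqref{eq:cramer}, it does not depend on $\sigma$, and it is contained in $Q^{-1}\bigoplus_\alpha\OO(U_k)\Phi^\alpha$. It is therefore coherent. As it is stable under the $\partial_i$, it is a vector bundle of rank $R$ with a flat connection. Let $\HH$ be its local system of holomorphic solutions. For each $\sigma$, the maps $G\mapsto G_\sigma(\varphi)$ form a fundamental system of formal solutions.

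The connection is regular at the generic point of $z_i=z_j$. Indeed, by Lemma \ref{lem:det}, the coordinates of $(z_i-z_j)^m\partial_i^m\Phi^\alpha$ in the frame $\Phi$ have poles there of order bounded independently of $m$.

In the coordinates $(z_{\sigma(1)},t_1,\dots,t_{k-1})$, the connection is also regular at the generic point of $t_j=0$. This is because $t_j\partial_{t_j}$ does not lower the order of a series in $t_j$, so that the coordinates of $(t_j\partial_{t_j})^m\Phi^\alpha$ again have poles of bounded order.

We now use Deligne's theorem \cite[II, \S\S4--5]{Del}. If a flat connection is regular at the generic points of a normal crossing divisor, then near any point of the divisor its solutions are finite sums of holomorphic functions multiplied by powers and logarithms of the local equations. This gives (c).

It also gives a convergent fundamental system of this form near $t=0$. The formal fundamental system differs from it by a constant matrix, which proves (a).

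During the half-twist in (b), the coordinate $t_j$ stays in a compact subset of $\C\setminus\{0,1\}$, and the other $t_i$ stay small. The only components of the boundary that meet this region are the $t_i=0$ with $i\ne j$. So the continuation may be computed coefficient by coefficient in the variables that do not move, and (b) follows from axiom (ii).
\end{proof}

\subsection{Restriction to the torus}

Let $\T^k=\{|z_1|=\dots=|z_k|=1\}$, with its Haar probability measure. The \emph{spectrum} of a function on $\T^k$ is the set of $e\in\Z^k$ at which its Fourier coefficient is nonzero.

The vanishing in Lemma \ref{lem:vanish} is visible only when $z_i$ is the variable closest to the origin. The $k$ regions in which this happens are disjoint, but the torus lies in the closure of all of them. This allows us to impose the $k$ conditions together.

\begin{prop}\label{prop:torus}
There are bounded measurable matrix-valued functions $\Psi_1,\dots,\Psi_k$ on $\T^k$, each with $R$ columns, which have the following properties.
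\begin{enumerate}[(a)]
\item For every $S$ and almost every $z$, there is a set $S'$ of the same size as $S$ such that
\[
\dim\bigcap_{i\in S}\ker\Psi_i(z)\le\codim\sum_{i\in S'}H_i~.
\]
\item Let $n$ be sufficiently large, and let $G$ be a correlator with a special source in $M_n$ and with inputs of level at most $r$. Then for every polynomial $f\in\C[z_1,\dots,z_k]$, the spectrum of $\Psi_i\cdot fP(G)$ lies in $\{e_i\ge n/\Delta\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $W_i=\{z\in U_k\mid|z_i|<|z_j|\text{ for all }j\ne i\}$ is a bundle of punctured discs over $U_{k-1}$. Consider the local sections $\varphi$ of $\HH|_{W_i}$ such that, for every correlator $G$, the function $z_i^{2h}G(\varphi)$ is single-valued in $z_i$ and is meromorphic at $z_i=0$, of order at least that of $z^{2h}\EE(u_i,z)\xi$. The Laurent coefficients in $z_i$ are holomorphic in the other variables, so this property is preserved by continuation in $W_i$. These sections therefore form a local subsystem $\HH_i$.

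If $\sigma(k)=i$, then the fibre of $\HH_i$ over $\Omega_\sigma$ contains $H_k$. Indeed, for $\varphi\in H_k$, naturality allows us to replace the last operator in $G_\sigma(\varphi)$ by $\EE(u_i,z_i)$.

Fix distinct points $z_j$, for $j\ne i$, on the unit circle. Choose a basis of the multivalued sections $\varphi$ of $\HH_i$ over $0<|z_i|<1$, depending measurably on the $z_j$. Form the matrix whose rows are
\[
z_i^{2h+b}\prod_{j\ne i}(z_i-z_j)^b\cdot\big(\Phi^1(\varphi),\dots,\Phi^R(\varphi)\big)~.
\]
Here $b$ is an integer exceeding the order of the pole of $Q$ in each variable. By Lemma \ref{lem:analytic}(c), we may take $b$ so large that this matrix is a bounded holomorphic function on the disc $|z_i|<1$. It extends holomorphically across the circle away from the points $z_j$. Divide it by one plus its supremum over the disc, and let $\Psi_i$ be the boundary value.

By \eqref{eq:cramer}, the entries of $\Psi_i\cdot fP(G)$ are, up to a factor independent of $z_i$, the boundary values of
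\[
z_i^{2h+b}\prod_{j\ne i}(z_i-z_j)^b\,f\,Q\,G(\varphi)~.
\]
These functions are bounded near the circle, because $P(G)$ is a Laurent polynomial. By Lemma \ref{lem:vanish}, they are holomorphic in the disc and vanish at the origin to order at least $\frac n{\Delta-1}-3r$. For large $n$ this exceeds $n/\Delta$, which proves (b).

For almost every $z\in\T^k$ we have $z\in U_k$ and $Q(z)\ne0$. At such a point, the frame $\Phi$ identifies $\C^R$ with the dual of $\HH_z$. Under this identification, $\ker\Psi_i(z)$ is the annihilator of the subspace obtained by transporting $\HH_i$ along the radius that ends at $z_i$.

To compare these subspaces, first slide the points along the circle into a short arc around $1$. Then rotate this arc through a quarter turn, and spread the points out along the positive real axis. Carrying the radii along with this isotopy, we arrive in some region $\Omega_\sigma$. For one of the two directions of rotation, the radius of $z_{\sigma(j)}$ becomes a path to the origin that passes below $z_{\sigma(j+1)},\dots,z_{\sigma(k)}$.

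By Lemma \ref{lem:analytic}(b), transport inwards along this path is $\varphi\mapsto\varphi\beta_j^{-1}\cdots\beta_{k-1}^{-1}$. The subspace attached to $z_{\sigma(j)}$ therefore contains $H_k\,\beta_{k-1}\cdots\beta_j=H_j$. This proves (a), with $S'=\sigma^{-1}(S)$.
\end{proof}

\section{Quasi-rationality via a dimension count}\label{sec:count}

\subsection{A density estimate}

The next lemma says that conditions on the spectrum in different variables are asymptotically independent.

\begin{lemma}\label{lem:density}
Let $\Psi_1,\dots,\Psi_k$ be bounded measurable matrix-valued functions on $\T^k$ with $R$ columns. Suppose that $\dim\bigcap_{i\in S}\ker\Psi_i\le\rho$ almost everywhere, whenever $|S|\ge k-s$. Then for every $\epsilon>0$ there is an integer $L$ with the following property.

Let $m\in\mathbb R$, and let $\Lambda\subset\Z^k$ be a finite set in which every element has at most $s$ coordinates that are $\ge m-L$. Let $\mathcal S\subset L^2(\T^k,\C^R)$ be a subspace such that every $P\in\mathcal S$ has spectrum in $\Lambda$, and $\Psi_iP$ has spectrum in $\{e_i\ge m\}$ for all $i$. Then
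\[
\dim\mathcal S\le(\rho+\epsilon)\,|\Lambda|~.
\]
\end{lemma}

\begin{proof}
Fix $S$ with $|S|\ge k-s$, and let $A=\sum_{i\in S}\Psi_i^*\Psi_i$. For $x>0$ and $B_i=\Psi_i(A+x)^{-1}$, we have
\[
1-\sum_{i\in S}\Psi_i^*B_i=x(A+x)^{-1}~.
\]
The squared Hilbert--Schmidt norm of this matrix is at most $R$, and it tends pointwise to $\dim\ker A\le\rho$ as $x\to0$. Choose $x$ small and approximate the $B_i$ in $L^2$. We obtain matrices $B_{S,i}$ of Laurent polynomials such that $T_S=1-\sum_{i\in S}\Psi_i^*B_{S,i}$ satisfies
\[
\int_{\T^k}\|T_S\|_{\mathrm{HS}}^2\le\rho+\epsilon~.
\]
Let $L$ bound the absolute values of all the exponents that occur in all the $B_{S,i}$.

Let $\Pi$ be the orthogonal projection onto $\mathcal S$, and let $v_1,\dots,v_R$ be the standard basis of $\C^R$. For $e\in\Lambda$, the set $S=\{i\mid e_i<m-L\}$ has at least $k-s$ elements. For $i\in S$ and $P\in\mathcal S$, we have
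\[
\langle P,\Psi_i^*B_{S,i}\,z^ev_\alpha\rangle=\langle\Psi_iP,B_{S,i}\,z^ev_\alpha\rangle=0~,
\]
because the two spectra are disjoint. Hence $\Pi(z^ev_\alpha)=\Pi(T_S\,z^ev_\alpha)$, and so $\sum_\alpha\|\Pi(z^ev_\alpha)\|^2\le\rho+\epsilon$. Summing over $e\in\Lambda$ gives the required bound on the trace of $\Pi$, which is $\dim\mathcal S$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:bounded}
Let $X$ be a simple object with $d(X)<\infty$. Then the special vectors in $M$ have bounded level.
\end{prop}

\begin{proof}
We choose the parameters in the following order. Let $\lambda<1$ be as in Proposition \ref{prop:channels}. Choose a positive integer $\tau$ so large that
\begin{equation}\label{eq:tau}
\lambda\mu<\tau~,\qquad\text{where}\qquad\tau'=\tau+\Delta+3\quad\text{and}\quad\mu=\big(\sqrt2+\sqrt{\tau'}\big)^2~.
\end{equation}
Put $s=2\Delta\tau'$, and let $k$ and $I$ be given by Proposition \ref{prop:channels}. The functions $\Psi_i$ of Proposition \ref{prop:torus} then satisfy the hypothesis of Lemma \ref{lem:density} with $\rho=\lambda^kR$. Fix $\epsilon>0$ and the corresponding $L$.

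Suppose that there are special vectors $\xi\in M_n$ with $n$ arbitrarily large. Let $G^1,\dots,G^R$ be the correlators attached to $\xi$ by Lemma \ref{lem:frame}. By \eqref{eq:cramer}, the vectors $P(G^\alpha)$ are linearly independent over $\C(z_1,\dots,z_k)$. Let $\mathcal S_n$ be the span of the vectors $fP(G^\alpha)$, where $f$ runs over the polynomials of total degree at most $\tau n$. Then
\begin{equation}\label{eq:lower}
\dim\mathcal S_n=R\binom{\tau n+k}{k}\ge R\,\frac{(\tau n)^k}{k!}~.
\end{equation}

By Lemma \ref{lem:det}, the exponents of $P(G^\alpha)$ satisfy $e_-\le n+C$ and $e_+\le(\Delta+2)n+C$, with $C$ independent of $n$. So for large $n$, the elements of $\mathcal S_n$ have spectrum in
\[
\Lambda_n=\{e\in\Z^k\mid e_-\le2n,\ e_+\le\tau'n\}~.
\]
An element of $\Lambda_n$ has at most $s$ coordinates that are $\ge n/(2\Delta)$. For large $n$, it therefore has at most $s$ coordinates that are $\ge n/\Delta-L$. Proposition \ref{prop:torus}(b) and Lemma \ref{lem:density} now give
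\begin{equation}\label{eq:upper}
\dim\mathcal S_n\le(\lambda^kR+\epsilon)\,|\Lambda_n|~.
\end{equation}

As $n\to\infty$, the ratio $|\Lambda_n|/n^k$ tends to the volume of the polytope $\{e_-\le2,\ e_+\le\tau'\}$. Summing over the orthants, this volume is
\[
\sum_{j=0}^k\binom kj\frac{2^j}{j!}\,\frac{(\tau')^{k-j}}{(k-j)!}=\frac1{k!}\sum_{j=0}^k\binom kj^22^j(\tau')^{k-j}\le\frac{\mu^k}{k!}~.
\]
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we obtain $R\tau^k\le(\lambda^kR+\epsilon)\mu^k$. Since $\epsilon$ was arbitrary, $\tau\le\lambda\mu$. This contradicts \eqref{eq:tau}.
\end{proof}

\begin{theo}\label{thm:main}
An object $A$ of a fusion theory for a $W$-algebra has $d(A)<\infty$ if and only if $A$ and $A^*$ are quasi-rational.
\end{theo}

\begin{proof}
One implication is Proposition \ref{prop:easy}. For the other, suppose that $d(A)<\infty$, and let $X$ be a composition factor of $A$ or of $A^*$. Then $d(X)<\infty$.

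In the fusion theory of Lemma \ref{lem:square}, the simple object $X\otimes X$ has quantum dimension $d(X)^2$. By Proposition \ref{prop:bounded}, applied to $V\otimes V$, the special vectors in its contragredient have bounded level. So $X$ is quasi-rational, by Lemma \ref{lem:exist}. Since quasi-rationality is preserved by extensions, the theorem follows.
\end{proof}

\section{Examples}\label{sec:examples}

We now apply Theorem \ref{thm:main} to vertex tensor categories and to orbifolds, and then turn to the definition of quantum dimension by characters.

\subsection{Vertex tensor categories}

We use the following result of McRae \cite[Theorem 1.1]{McR}. In an abelian pivotal braided r-category with simple unit $\vac$ and duality functor $D$, an object $A$ is rigid provided that, for some $k$, one of the spaces
\[
\End(A^{\bt k})~,\qquad\Hom\big((DA)^{\bt k}\bt A^{\bt k},\vac\big)
\]
has dimension less than $k!$.

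\begin{proof}[Proof of Theorem \ref{intro:hlz}]
Since $V\cong V'$, the contragredient functor makes $\CC$ a pivotal braided r-category \cite[Theorem 2.12]{ALSW}.

If the lengths $\ell(A^{\bt k})$ grow at most exponentially, then so does the dimension of the first space above. If every object is $C_1$-cofinite, then so does the dimension of the second, by Lemma \ref{lem:nahm}, whose proof did not use rigidity. In either case $\CC$ is rigid. It is then a fusion theory by Example \ref{eg:hlz}.

We conclude by Theorem \ref{thm:main}, noting that $\ell(A^{\bt k})\le\ell((A\bt A^*)^{\bt k})$ by \eqref{eq:super}.
\end{proof}

\begin{rmk}
The growth condition is automatic when $\CC$ has finitely many simple objects, because $\bt$ is right exact. Every such category therefore consists of $C_1$-cofinite modules.
\end{rmk}

\subsection{Orbifolds}

Let $\mathcal A$ and $\Gamma$ be as in Theorem \ref{intro:orb}, the action being faithful and continuous. Put $V=\mathcal A^\Gamma$, and put $F(U)=(U\otimes\mathcal A)^\Gamma$ for a finite dimensional representation $U$ of $\Gamma$.

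By the Schur--Weyl duality of Dong--Li--Mason \cite{DLM}, the algebra $V$ is simple. Moreover, the $F(U)$ for irreducible $U$ are nonzero, simple and pairwise non-isomorphic $V$-modules. We also use that $Y(\cdot,z)\colon\mathcal A\otimes\mathcal A\to\mathcal A(\!(z)\!)$ is injective, because $\mathcal A$ is simple \cite[Lemma 3.1]{DM}.

\begin{proof}[Proof of Theorem \ref{intro:orb}]
The invariant bilinear form of $\mathcal A$ restricts to a nondegenerate form on $V$, so $V$ is a $W$-algebra. We claim that $F$ makes $\operatorname{Rep}\Gamma$ into a fusion theory.

The vertex operator of $\mathcal A$ restricts to natural intertwining operators $\YY$ of type $\binom{F(U_1\otimes U_2)}{F(U_1)\ F(U_2)}$. Axioms (i)--(iii) are the rationality, commutativity and associativity of $\mathcal A$. It remains to see that the coefficients of $\YY$ span, and we may assume that $U_1$ and $U_2$ are irreducible.

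If they do not span, then $F(f)\circ\YY=0$ for some nonzero morphism $f\colon U_1\otimes U_2\to U_3$. Choose bases $x_i$ of $U_1$ and $y_j$ of $U_2$, and nonzero vectors $\sum x_i\otimes a^i\in F(U_1)$ and $\sum y_j\otimes b^j\in F(U_2)$. By irreducibility, the $a^i$ are linearly independent, and so are the $b^j$. The equation $\sum f(x_i\otimes y_j)\otimes Y(a^i,z)b^j=0$ then forces $f=0$, a contradiction.

Since $d(U)\le\dim U$, Theorem \ref{thm:main} shows that every $F(U)$ is quasi-rational. Each isotypic component of $\mathcal A$ is a finite sum of such modules.

If $\Gamma$ is finite, then $\mathcal A$ is itself a quasi-rational $V$-module. It is then strongly generated by the generators of $V$, together with a homogeneous basis of a complement to $C_1(\mathcal A)$.
\end{proof}

\subsection{The subregular \texorpdfstring{$W$}{W}-algebra of \texorpdfstring{$\mathfrak{sl}_4$}{sl4}}

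Let $V$ be the universal $W$-algebra of $\mathfrak{sl}_4$ attached to the nilpotent of Jordan type $(3,1)$, with the conformal vector of the Dynkin grading.

By \cite{KW}, it is freely generated by fields $J,L,G^+,G^-,W$ of weights $1,2,2,2,3$. We normalize $J$ so that their charges under $J_0$ are $0,0,1,-1,0$. The field $J$ is primary, and $V$ is simple at generic level \cite{CL}. It is then self-contragredient by \cite{Li94}, and so it is a $W$-algebra in our sense.

\begin{proof}[Proof of Theorem \ref{intro:counter}]
Let $X$ be the spectral flow of the vacuum module by $-J$, as constructed by Li \cite{Li97}. It is a simple module, with the same underlying vector space as $V$. Its conformal weights are the eigenvalues of $L_0-J_0+h$, for a constant $h$. We continue to grade $X$ by the original charge. The modes of a vector of charge $j$ still shift this grading by $j$.

The creation modes of $G^+$ now contribute the weights $1,2,3,\dots$, and those of $G^-$ contribute $3,4,5,\dots$. Before the flow, each contributed $2,3,4,\dots$. The other generators are unaffected. Hence $X$ is an ordinary module, and
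\[
\frac{\ch X}{\ch V}=q^h\,\frac{1-q^2}{1-q}=q^h(1+q)~,
\]
which tends to $2$ as $q\to1^-$.

Now grade $X$ by level minus twice the charge. A vector $a\in V$ of charge $j$ has weight at least $2j$, so the mode $a_{(-1)}$ does not lower this degree. If $X$ were quasi-rational, it would be spanned by products of such modes applied to finitely many vectors, and the degree would be bounded below.

However, the $m$th normally ordered power of $G^+$ is nonzero, by free generation. As a vector of $X$ it has level $m$ and charge $m$, and therefore degree $-m$. So $X$ is not quasi-rational.
\end{proof}

\end{document}
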